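\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\gp}{\gamma_{(p)}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\GM}{\mathcal A}
\newcommand{\Mcount}{M_{\mathsf{count}}}

\title{Fast Optimal Factorizations for Differentially Private Continual Observation}
\author{Claude}
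\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Private training algorithms release weighted prefix sums of gradients under continual observation, and their error is determined by a factorization of an $n\times n$ matrix. An essentially optimal factorization is now known for the unweighted sum. For other weights, one has had to choose between an explicit factorization that need not be optimal and a dense convex program that does not scale to long streams.

In this paper, we show how to get within a factor $1+\eta$ of the best factorization in far less time than it takes to write the matrix down. Our results hold for every factorization norm $\gamma_{(p)}$, $2\le p\le\infty$, including $\gamma_{\mathrm F}$ and $\gamma_2$. Suppressing factors polynomial in $\log n$ and $1/\eta$, we give
\begin{enumerate}
\item a $(1+\eta)$-optimal factorization for \emph{every} weight function in time $\Ot(n^{5/4})$. The time is $\Ot(n)$ for every decaying weight function, including sliding windows. It is also $\Ot(n)$ for every weight function if the benchmark is the optimum for a stream of length $(1+\eta)n$;
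\item a deterministic algorithm, running in time $O(nk^3\eta^{-1}\log^4(n/\eta))$, for every linear optimizer with $k$ state variables and arbitrary schedules of learning rate, momentum, and weight decay. The resulting $(1+\eta)$-optimal mechanism needs only $O(k\log(n/\eta)\log(1/\eta))$ noise buffers;
\item a general way to turn a sparse factorization that is within polylogarithmic factors of optimal into a $(1+\eta)$-optimal one. For example, any $m$ orthogonal range queries on any $n$ points in fixed dimension take time $\Ot(m+n)$.
\end{enumerate}
The main idea is to use a crude factorization, such as the group algebra factorization of Henzinger and Upadhyay (SODA 2025), as a preconditioner for the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{weighted continual sums problem}, numbers or vectors $x_1,\dots,x_n$ arrive one at a time, and after each arrival an algorithm must privately release a weighted sum of the values seen so far. The unweighted case is \emph{continual counting}~\cite{CSS11,DNPR10}. Weights were introduced by Bolot, Fawaz, Muthukrishnan, Nikolov, and Taft~\cite{BFMNT13}, and they arise in private learning as soon as the optimizer uses momentum, weight decay, or a learning rate schedule~\cite{DMRST22,KA25}. The standard solution is the \emph{matrix mechanism}~\cite{ENU20,LMHMR15}, which factors the matrix of weights as $M=LR$ and adds Gaussian noise with covariance proportional to $LL^\top$.

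For continual counting, Henzinger, Kalinin, Upadhyay, and Upadhyay~\cite{HKUU26} recently found a factorization that is optimal up to an additive $o(1)$. Dvijotham, McMahan, Pillutla, Steinke, and Thakurta~\cite{DMPST24} showed that $O(\log^2n)$ space suffices to come within a factor $1+o(1)$ of the optimum. For general weights, three difficulties remain.
\begin{enumerate}
\item \textbf{Explicit factorizations are not optimal.} The square root factorization~\cite{FHU23,HUU24} is designed for positive decaying weights. The group algebra factorization of Henzinger and Upadhyay~\cite{HU25} applies to all weights, but it can lose a factor $\Omega(\log n)$ (Proposition~\ref{prop:gap}). For learning rate schedules, Kalinin and Andersson~\cite{KA25} give upper and lower bounds, but not a scheme that approaches the optimum for every schedule.
\item \textbf{Optimal factorizations are expensive to find.} The optimum is the solution of a convex program. The solvers in use~\cite{DMRST22,HDMM,YYZH16} decompose or invert a dense $n\times n$ matrix in each iteration, which limits them to $n$ of about $10^4$.
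\item \textbf{Optimal factorizations are expensive to run.} Used directly, a dense factorization stores all past noise. This takes $n$ buffers, each as large as the model being trained.
\end{enumerate}

Henzinger and Upadhyay~\cite{HU25} set the goal of attaining the optimal factorization norm without solving the dense convex program, and they also ask for algorithms with bounded time and space. We address these questions up to an arbitrarily small relative error (Theorems~\ref{thm:weights} and~\ref{thm:state}).

\subsection{Problem Statement.}
For $f:\{0,1,2,\dots\}\to\real$, let $M_f^{(n)}$ be the $n\times n$ lower-triangular Toeplitz matrix
\[
M_f^{(n)}[i,j]=\begin{cases}f(i-j)&i\ge j,\\0&\text{otherwise.}\end{cases}
\]
The counting matrix $\Mcount$ is the case $f\equiv1$. To allow weights that change with time, we say that a lower-triangular matrix $M$ has \emph{order $k$} if it is given by a recurrence
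\begin{equation}\label{eq:recurrence}
(Mx)_t=\mathsf C_t\mathsf h_{t-1}+\mathsf D_tx_t,\qquad \mathsf h_t=\mathsf A_t\mathsf h_{t-1}+\mathsf B_tx_t,\qquad \mathsf h_0=0\in\real^k,
\end{equation}
with arbitrary public coefficients. We make no assumption of stability or monotonicity.

Fix $p\in[2,\infty]$ and put $q=p/2$. Let $\rho(L)$ be the vector of squared Euclidean norms of the rows of $L$, and $\chi(R)$ the vector of squared Euclidean norms of the columns of $R$. We call these the \emph{loads}. The factorization norm~\cite{NT24} is
\[
\gp(M)=\inf_{LR=M}\cost(L,R),\qquad\text{where}\qquad \cost(L,R)=\sqrt{\norm{\rho(L)}_q\norm{\chi(R)}_\infty}.
\]
Thus $\gamma_{(2)}=\gamma_{\mathrm F}$ and $\gamma_{(\infty)}=\gamma_2$. A factorization is \emph{$(1+\eta)$-optimal} if its cost is at most $(1+\eta)\gp(M)$. The benchmark ranges over all real factorizations, with no restriction on their structure.

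Our algorithms return matrices as \emph{circuits}, that is, straight-line programs of additions and scalar multiplications. Applying a circuit to a vector takes no longer than building it. We count exact real operations, including comparisons, elementary functions, and Gaussian samples. Throughout, $n\ge2$, $0<\eta<1/2$, and $M\ne0$. Randomized guarantees hold with probability $1-\zeta$. The notation $\Ot(\cdot)$ hides factors polynomial in $1/\eta$, $\log(1/\zeta)$, and the logarithm of the input size. No running time depends on $p$ or on the magnitude of the weights.

\subsection{Main Results.}
Our first result covers all weight functions.

\begin{theorem}\label{thm:weights}
Given $f$, $n$, $p$, and $\eta$, a randomized algorithm outputs circuits for an exact factorization $M_f^{(n)}=LR$ with any one of the following guarantees.
\begin{enumerate}
\item[(a)] For every $f$, the factorization is $(1+\eta)$-optimal and the time is $\Ot(n^{5/4})$.
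\item[(b)] For every non-negative non-increasing $f$, it is $(1+\eta)$-optimal and the time is $\Ot(n)$.
\item[(c)] For every $f$, its cost is at most $(1+\eta)\,\gp\big(M_f^{(\lfloor(1+\eta)n\rfloor)}\big)$ and the time is $\Ot(n)$.
\end{enumerate}
\end{theorem}

We know of no earlier $o(n^2)$-time approximation scheme for the factorization norms of general weight functions. For weights of polynomial growth, part (c) yields a $(1+\eta)$-optimal factorization for most stream lengths (Proposition~\ref{prop:most}).

Our second result shows that the optimal mechanism needs little more space than the non-private computation~\eqref{eq:recurrence}.

\begin{theorem}\label{thm:state}
Let $M$ be an $n\times n$ lower-triangular matrix of order $k$. In time $O(nk^3\eta^{-1}\log^4(n/\eta))$, a deterministic algorithm outputs a number $\psi$ and lower-triangular matrices $L_1,\dots,L_N$, each of order $O(k)$, where
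\[
N=O\big(\log(n/\eta)\log(1/\eta)\big).
\]
For $L=(L_1\ \cdots\ L_N)$ there is a matrix $R$ with
\[
LR=M,\qquad \norm{R}_{1\to2}\le\psi,\qquad \norm{\rho(L)}_q^{1/2}\psi\le(1+\eta)\gp(M).
\]
\end{theorem}

Here $\norm{R}_{1\to2}=\norm{\chi(R)}_\infty^{1/2}$. Our third result is used for Theorem~\ref{thm:weights}(b), and it also applies to the tree-based mechanisms for range queries.

\begin{theorem}\label{thm:sparse}
Let $M=UV$ be an $m\times n$ matrix, where $U$ has rows $u_i$, $V$ has columns $v_j$, and the two have $s$ non-zero entries in total. Suppose we are given $U$, $V$, and a number $\kappa$ with
\[
\big\|(\norm{u_i}_1)_{i\le m}\big\|_p\cdot\max_j\norm{v_j}_1\le\kappa\,\gp(M).
\]
Then a randomized algorithm computes circuits for a $(1+\eta)$-optimal factorization of $M$ in time $\Ot\big(\kappa^{O(1)}(s+m+n)\big)$.
\end{theorem}

The matrix $M$ in Theorem~\ref{thm:sparse} is typically dense, and the algorithm never forms it.

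\begin{remark}[Other exact results]
For marginals and cyclic product queries, symmetry leads to exactly optimal Fourier factorizations; see Lebeda, Nikolov, and Tang~\cite{LNT25}. A stream has a first and a last step, so this symmetry is absent here. For $p=2$ and dense matrices, Denisov et al.~\cite{DMRST22} proposed a fixed-point iteration, and Rush~\cite{Rush26} proved that it converges globally. The algorithm for Theorem~\ref{thm:state} is a two-sided, regularized version of that iteration. We show that it needs $O(\eta^{-1}\log^2(n/\eta))$ steps on every $n\times n$ matrix.
\end{remark}

\begin{remark}[Scope]
Optimality refers to Gaussian matrix mechanisms in which each individual contributes to one time step. The polynomial factors hidden in Theorems~\ref{thm:weights} and~\ref{thm:sparse} have large degree, and we do not claim that those algorithms are practical as stated. Theorem~\ref{thm:state} hides only absolute constants.
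\end{remark}

\subsection{Differentially Private Continual Observation.}
Two streams are \emph{neighbors} if they differ at one time step, and by at most $1$. An algorithm is $(\epsilon,\delta)$-differentially private if the probability of any set of outputs on a stream is at most $e^\epsilon$ times its probability on any neighbor, plus $\delta$. Let $\sigma_{\epsilon,\delta}$ be the standard deviation that the Gaussian mechanism needs for $\ell_2$-sensitivity $1$.

Given $M=LR$ and $\psi\ge\norm R_{1\to2}$, the matrix mechanism draws a standard Gaussian vector $z$ and outputs
\begin{equation}\label{eq:mechanism}
(Mx)_t+\sigma_{\epsilon,\delta}\,\psi\,(Lz)_t\qquad\text{at time }t.
\end{equation}
For $p<\infty$, its \emph{$\ell_p$-error} is the $p$-th root of the expected $p$-th power of the $\ell_p$-norm of the noise. For $p=\infty$, we use the largest standard deviation of an output. In both cases the error is $\sigma_{\epsilon,\delta}\psi\norm{\rho(L)}_q^{1/2}$ times a constant that depends only on $p$.

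\begin{theorem}\label{thm:privacy}
Let $\mathsf{OPT}$ be the least $\ell_p$-error of a matrix mechanism~\eqref{eq:mechanism} for $M$. There are continual release algorithms with error at most $(1+\eta)\mathsf{OPT}$ and the following guarantees.
\begin{enumerate}
\item[(a)] If $M=M_f^{(n)}$, the algorithm is $(\epsilon,\delta+\zeta)$-differentially private. Its amortized time per update, including preprocessing, is $\Ot(n^{1/4})$, and is $\Ot(1)$ if $f$ is non-negative and non-increasing.
\item[(b)] If $M$ has order $k$, the algorithm is $(\epsilon,\delta)$-differentially private. After the preprocessing of Theorem~\ref{thm:state}, it uses $O(kN)$ registers, $O(k^2N)$ time per update, and a public read-only table of $O(nk^2N)$ coefficients.
\end{enumerate}
If $M$ is invertible, privacy also holds for adaptively chosen streams.
\end{theorem}

\smallskip\noindent\textbf{Space consideration.}
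For a stream of $d$-dimensional gradients, the mechanism is run independently on each coordinate and all coordinates share one table. The total space in part (b) is then $O(dkN+nk^2N)$, compared with $\Theta(dn+n^2)$ for the direct use of a dense factorization. Earlier space-efficient constructions~\cite{AP25,DMPST24} approximate particular explicit factorizations. Ours approximates the optimal one, for every recurrence~\eqref{eq:recurrence}.

\section{Preliminaries}

We write $X\approx_\xi Y$ if $e^{-\xi}Y\preceq X\preceq e^{\xi}Y$. For vectors, this relation, inequalities, and powers are taken coordinatewise. We write $D_a=\diag(a)$, and $\norm\cdot_{\tr}$ is the sum of the singular values. The symbol $\theta$ denotes an accuracy parameter in $(0,1/100]$.

\subsection{Factorization Norms.}
Let $q'$ be the exponent conjugate to $q$. Weights $a\in\real^m_{\ge0}$ and $b\in\real^n_{\ge0}$ are \emph{admissible} if $\norm a_{q'}\le1$ and $\norm b_1\le1$. Put $\Phi_M(a,b)=\|D_a^{1/2}MD_b^{1/2}\|_{\tr}$. A factorization is \emph{balanced} if $\norm{\rho(L)}_q=\norm{\chi(R)}_\infty$. Rescaling achieves this without changing the cost.

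\begin{fact}\label{fact:norm}
\begin{enumerate}
\item[(i)] $\Phi_M(a,b)\le\gp(M)$ for all admissible $a,b$.
\item[(ii)] $\gp(M)\ge\|(\max_j|M[i,j]|)_i\|_p$, and passing to a submatrix does not increase $\gp$.
\item[(iii)] If $L_1R_1$ and $L_2R_2$ are balanced, their \emph{concatenation} $(L_1\ L_2)\binom{R_1}{R_2}$ factors their sum, and its cost is at most the sum of their costs.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), the inequality $\norm{XY}_{\tr}\le\norm X_{\mathrm F}\norm Y_{\mathrm F}$ gives $\Phi_M(a,b)^2\le\ip a{\rho(L)}\ip b{\chi(R)}$. Now apply H\"older's inequality. For (ii), use $M[i,j]^2\le\rho_i(L)\chi_j(R)$, and delete rows of $L$ and columns of $R$. For (iii), loads add under concatenation.
\end{proof}

For an $m\times n$ matrix we use the finite exponents
\begin{equation}\label{eq:exponents}
s_2=\theta^{-1}\ln(2mn),\qquad s_1=\min\{q,s_2\}.
\end{equation}
They satisfy $\norm x_q\le\norm x_{s_1}\le e^\theta\norm x_q$ on $\real^m$, and $\norm y_\infty\le\norm y_{s_2}\le e^\theta\norm y_\infty$ on $\real^n$.

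\subsection{The Matrix Geometric Mean.}
For $P,Q\succ0$, let $G=P^{1/2}QP^{1/2}$ and
\[
\GM(P,Q)=P^{-1/2}G^{1/2}P^{-1/2}.
\]
This is the geometric mean of $P^{-1}$ and $Q$.

\begin{fact}[{\cite[Chapter 4]{Bhatia07}, \cite{BJL19}}]\label{fact:mean}
Let $A=\GM(P,Q)$.
\begin{enumerate}
\item[(i)] $A$ is the unique positive definite solution of $APA=Q$.
\item[(ii)] $\GM$ is decreasing in $P$ and increasing in $Q$ in the order $\preceq$. Moreover, $\GM(P,P)=I$ and $\GM(cP,c'Q)=\sqrt{c'/c}\,A$ for $c,c'>0$.
\item[(iii)] $\tr(PA)=\tr(QA^{-1})=\tr G^{1/2}$, and $A$ minimizes $\tr(PB)\tr(QB^{-1})$ over $B\succ0$.
\item[(iv)] If $P=X^\top X$ and $Q=YY^\top$, then $\tr G^{1/2}=\norm{XY}_{\tr}$.
\end{enumerate}
\end{fact}

\subsection{Fast Linear Algebra.}
The size of a circuit counts its gates, inputs, and outputs. Reversing a circuit for $X$ gives a circuit of proportional size for $X^\top$. We use three standard facts.

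\begin{fact}[Preconditioned Chebyshev iteration~\cite{Saad03}]\label{fact:cheb}
Suppose we have circuits for $S,Z\succ0$ and know $c,\kappa$ with $cS^{-1}\preceq Z\preceq c\kappa S^{-1}$. For $0<\xi\le1/2$, we can build from $O(\sqrt\kappa\log(1/\xi))$ copies of them a circuit for a symmetric matrix $Z'\approx_\xi S^{-1}$. It has the form $\pi(ZS)Z$ for a polynomial $\pi$.
\end{fact}

\begin{fact}[Gaussian sketching, as in~\cite{SS11}]\label{fact:sketch}
Let $LR$ be $m\times n$. By applying $L$ and $R^\top$ to $O(\theta^{-2}\log((m+n)/\zeta))$ Gaussian vectors, we obtain estimates that, with probability $1-\zeta$, satisfy $\rho(L)\le\widehat\rho\le e^\theta\rho(L)$ and $\chi(R)\le\widehat\chi\le e^\theta\chi(R)$.
\end{fact}

A square matrix has \emph{order $k$} if it is given as $X_1+X_2^\top$, with $X_1$ and $X_2$ of the form~\eqref{eq:recurrence}. Such matrices are also called quasiseparable. Their diagonal entries can be read from the representation.

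\begin{fact}[{\cite{DV98,EGH14}}]\label{fact:order}
Let $X,Y$ be $n\times n$ matrices of order $k$. In time $O(nk^3)$ one can compute representations of order $O(k)$ for $X+Y$ and $XY$. If $X\succ0$, the same holds for $X^{-1}$ and for the lower-triangular Cholesky factor of $X$.
\end{fact}

We also use a classical rational approximation, proved in the appendix for completeness.

\begin{lem}\label{lem:rational}
For $0<x_0\le x_1$ and $0<\xi\le1/2$, there are $N=O\big(\log(1/\xi)\log(x_1/(x_0\xi))\big)$ explicit pairs of positive numbers $(w_\ell,t_\ell)$ such that $\sum_{\ell}w_\ell\,x/(x+t_\ell^2)\approx_\xi\sqrt x$ for all $x\in[x_0,x_1]$.
\end{lem}

\subsection{The Group Algebra Factorization.}\label{sec:group}
We need the construction of~\cite{HU25} in a real form. Let $m_f(z)=\sum_{k<n}f(k)z^k$, let $\omega=e^{\pi\iota/n}$, and put
\[
\Gamma_f(n)=\frac1{2n}\sum_{\ell=0}^{2n-1}|m_f(\omega^\ell)|.
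\]
Let $C$ be the $2n\times2n$ circulant with first column $(f(0),\dots,f(n-1),0,\dots,0)$. Its eigenvalues are the numbers $m_f(\omega^\ell)$, and its upper left $n\times n$ block is $M_f^{(n)}$. Taking absolute values and phases of the eigenvalues, with phase $1$ at zero, gives $C=|C|O$. Here $|C|\succeq0$, the matrix $O$ is orthogonal, and both are real circulants.

Let $U$ be the first $n$ rows of $|C|^{1/2}$, and $V$ the first $n$ columns of $|C|^{1/2}O$. Then
\begin{equation}\label{eq:group}
UV=M_f^{(n)},\qquad\rho(U)=\chi(V)=\Gamma_f(n)\mathbf 1,\qquad U^\top U,\ VV^\top\preceq|C|,\qquad\tr|C|=2n\Gamma_f(n).
\end{equation}
The fast Fourier transform gives circuits of size $O(n\log n)$ for these matrices and for any function of $|C|$.

\section{Our Techniques}\label{sec:techniques}

Think of $\gp(M)$ as the value of a game. One player chooses admissible weights $(a,b)$. The other responds with a factorization and pays $\ip a{\rho(L)}+\ip b{\chi(R)}$. Multiplicative weights turns good responses into a good factorization, provided that no response has a very large load. The exact best response comes from the singular value decomposition of $D_a^{1/2}MD_b^{1/2}$. It is too expensive to compute, and its loads can be very large.

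We therefore start from a crude factorization $M=UV$ and respond with
\[
L=UA^{1/2},\qquad R=A^{-1/2}V
\]
for some $A\succ0$. The payment is $\tr(PA)+\tr(QA^{-1})$, where
\begin{equation}\label{eq:PQ}
P=U^\top D_aU,\qquad Q=VD_bV^\top.
\end{equation}
We choose $A$ after adding the \emph{same} small multiple of a matrix $H\succeq P+Q$ to both $P$ and $Q$. The two perturbed matrices may still be badly conditioned, but they are comparable to each other. This forces the best $A$ to be well conditioned, so every load stays comparable to its value under $UV$. If the crude factorization is reasonably good, $H$ can be taken to have small trace, and then the perturbation hardly changes the payment. Finally, $H$ serves as a preconditioner for applying $A$.

Rational approximation and linear solvers have been used before to estimate spectral sums~\cite{MNSUW18}, and the averaging step is a standard potential argument~\cite{AHK12}. The relative regularization just described lets us apply these tools to the matrices of continual observation.

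\subsection{A Fast Response to Given Weights.}
Call a symmetric matrix $H$ a \emph{$(\Gamma,\Lambda)$-majorant} for $(a,b)$ if
\[
P+Q\preceq H,\qquad\tr H\le\Gamma,\qquad H\succeq(\Gamma/\Lambda)I.
\]

\begin{lem}\label{lem:response}
Let $M=UV$, and let $H$ be a $(\Gamma,\Lambda)$-majorant for $(a,b)$, with $\Gamma$ and $\Lambda$ known. Suppose that circuits for $U$, $V$, and $H$ can be built in time $\mathcal T$. Suppose also that for any $t\ge0$, a circuit for a symmetric $Z_t\approx_1(H+tI)^{-1}$ can be built in time $\mathcal T$. Then in time $\mathcal T\cdot\operatorname{poly}(1/\theta,\log\Lambda)$ we can build circuits for $L,R$ with $LR=M$ and
\begin{align}
&\ip a{\rho(L)}+\ip b{\chi(R)}\le2\Phi_M(a,b)+O(\theta\Gamma),\label{eq:payment}\\
&\rho(L)\le(3/\theta)\rho(U),\qquad\chi(R)\le(3/\theta)\chi(V).\label{eq:width}
\end{align}
\end{lem}

\begin{proof}
Let $\widetilde P=P+\theta^2H$, $\widetilde Q=Q+\theta^2H$, and $A=\GM(\widetilde P,\widetilde Q)$. Both $\widetilde P$ and $\widetilde Q$ lie between $\theta^2H$ and $2H$. By Fact~\ref{fact:mean}(ii),
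\begin{equation}\label{eq:Acond}
(\theta/\sqrt2)I\preceq A\preceq(\sqrt2/\theta)I.
\end{equation}
Apply Fact~\ref{fact:mean}(iii) and (iv) with
\[
X=\begin{pmatrix}D_a^{1/2}U\\ \theta H^{1/2}\end{pmatrix},\qquad Y=\begin{pmatrix}VD_b^{1/2}&\theta H^{1/2}\end{pmatrix}.
\]
Each of $D_a^{1/2}U$, $VD_b^{1/2}$, and $H^{1/2}$ has Frobenius norm at most $\sqrt\Gamma$. Bounding the four blocks of $XY$ separately gives $\Phi_M(a,b)\le\Gamma$ and
\begin{equation}\label{eq:Avalue}
\tr(\widetilde PA)=\tr(\widetilde QA^{-1})=\norm{XY}_{\tr}\le\Phi_M(a,b)+3\theta\Gamma.
\end{equation}

\smallskip\noindent\textbf{A circuit for $A$.}
The spectrum of $G=\widetilde P^{1/2}\widetilde Q\widetilde P^{1/2}$ lies in $[\theta^4\Gamma^2/\Lambda^2,4\Gamma^2]$. Lemma~\ref{lem:rational} gives $\operatorname{poly}\log(\Lambda/\theta)$ terms with
\begin{equation}\label{eq:Asum}
A\approx_\theta\sum_\ell w_\ell\,\widetilde P^{-1/2}G(G+t_\ell^2I)^{-1}\widetilde P^{-1/2}=\sum_\ell w_\ell\big(\widetilde P+t_\ell^2\widetilde Q^{-1}\big)^{-1}.
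\end{equation}
Using $Z_0$ as the preconditioner in Fact~\ref{fact:cheb}, build $Q^-\approx_\theta\widetilde Q^{-1}$. Fix $t=t_\ell$ and put $S_t=\widetilde P+t^2Q^-$. We have
\begin{gather*}
\theta^2(H+t^2H^{-1})\preceq S_t\preceq2\theta^{-2}(H+t^2H^{-1}),\\
H+t^2H^{-1}\preceq(H+tI)^2H^{-1}\preceq2(H+t^2H^{-1}).
\end{gather*}
To precondition $S_t$, it therefore suffices to approximate $H(H+tI)^{-2}$ within a constant factor.

Refine $Z_t$ by Fact~\ref{fact:cheb} to $Z\approx_\xi(H+tI)^{-1}$, where $\xi=1/(4\sqrt\Lambda)$. Write
\[
Z=(H+tI)^{-1/2}(I+E)(H+tI)^{-1/2},\qquad\norm E\le2\xi.
\]
The matrix $J=H^{1/2}(H+tI)^{-1/2}$ has condition number at most $\sqrt\Lambda$. Hence
\[
H^{1/2}Z=(I+JEJ^{-1})H^{1/2}(H+tI)^{-1},\qquad\|JEJ^{-1}\|\le1/2.
\]
Thus $ZHZ$ lies between $1/4$ and $9/4$ times $H(H+tI)^{-2}$. With this preconditioner, Fact~\ref{fact:cheb} inverts $S_t$ to accuracy $\theta$. Substituting in~\eqref{eq:Asum} gives a circuit for a symmetric $\widehat A\approx_{3\theta}A$.

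\smallskip\noindent\textbf{An exact factorization.}
By~\eqref{eq:Acond}, the spectrum of $\widehat A$ lies in $[\theta/2,2/\theta]$. Truncate the binomial series of $x^{\pm1/2}$ around $2/\theta$ at degree $O(\theta^{-2}\log(1/\theta))$. This gives polynomials $B_\pm$ in $\widehat A$ with $B_\pm\approx_\theta\widehat A^{\pm1/2}$. These matrices commute with $\widehat A$, so $B_\pm^2\preceq e^{5\theta}A^{\pm1}$, and $\Delta=I-B_+B_-$ is symmetric with $\norm\Delta\le3\theta$. Set
\[
L=\begin{pmatrix}UB_+&\theta^{1/2}U\end{pmatrix},\qquad R=\begin{pmatrix}B_-V\\ \theta^{-1/2}\Delta V\end{pmatrix}.
\]
Then $LR=UV=M$, and
\[
LL^\top\preceq U(e^{5\theta}A+\theta I)U^\top,\qquad R^\top R\preceq V^\top(e^{5\theta}A^{-1}+9\theta I)V.
\]
Now~\eqref{eq:width} follows from~\eqref{eq:Acond}, and~\eqref{eq:payment} follows from~\eqref{eq:Avalue} and $\tr(P+Q)\le\Gamma$. The construction nests a constant number of steps, each of which multiplies the circuit size by $\operatorname{poly}(1/\theta,\log\Lambda)$.
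\end{proof}

\subsection{Averaging the Responses.}

\begin{lem}\label{lem:average}
Let $M$ be $m\times n$, and let $\rho^0,\chi^0\ge0$ be known vectors with $\|\rho^0\|_q,\|\chi^0\|_\infty\le\Gamma$. Suppose that a procedure \textsc{Respond}, given any admissible $(a,b)$, returns circuits for a factorization $LR=M$ with
\[
\ip a{\rho(L)}+\ip b{\chi(R)}\le2\beta,\qquad\rho(L)\le(3/\theta)\rho^0,\qquad\chi(R)\le(3/\theta)\chi^0.
\]
Then Algorithm~\ref{alg:boost} makes $O(\theta^{-4}\log(2mn))$ calls to it and returns a factorization of $M$. With probability $1-\zeta$, its cost is at most $e^{3\theta}\beta+\theta\Gamma$.
\end{lem}

\begin{algorithm}[t]
\caption{\textsc{Improve-Factor}}\label{alg:boost}
\begin{algorithmic}[1]
\State With $s_1,s_2$ as in~\eqref{eq:exponents}, set $T=\lceil5s_2\theta^{-3}\rceil$, $x=4s_2\theta^{-2}\rho^0$, and $y=4s_2\theta^{-2}\chi^0$.
\For{$t=1,\dots,T$}
\State Set $a=e^{-\theta}(x/\norm x_{s_1})^{s_1-1}$ and $b=e^{-\theta}(y/\norm y_{s_2})^{s_2-1}$, with $0^0=1$.
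\State $(L_t,R_t)\gets\textsc{Respond}(a,b)$.
\State Estimate its loads $\widehat\rho,\widehat\chi$ by Fact~\ref{fact:sketch}, with failure probability $\zeta/T$.
\State $x\gets x+\widehat\rho$ and $y\gets y+\widehat\chi$.
\EndFor
\State \textbf{Return} the concatenation of the pairs $(L_t/\sqrt T,\ R_t/\sqrt T)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Assume that all the estimates succeed. The gradient of $\norm\cdot_{s}$ at $x\ge0$ is $(x/\norm x_s)^{s-1}$, and it has norm $1$ in the dual of $\ell_s$. By the inequalities after~\eqref{eq:exponents}, the weights $(a,b)$ are therefore admissible.

In every round, $\widehat\rho\le(4/\theta)\rho^0\le(\theta/s_2)x$. Hence the gradient of $\norm\cdot_{s_1}$ at $x+\widehat\rho$ is, coordinatewise, at most $(1+\theta/s_2)^{s_1-1}\le e^\theta$ times its gradient at $x$. By convexity,
\[
\norm{x+\widehat\rho}_{s_1}-\norm x_{s_1}\le e^{2\theta}\ip a{\widehat\rho}\le e^{3\theta}\ip a{\rho(L_t)}.
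\]
The same holds for $y$. So the potential $\norm x_{s_1}+\norm y_{s_2}$ grows by at most $2e^{3\theta}\beta$ per round. Initially it is at most $8e^\theta s_2\theta^{-2}\Gamma\le2\theta\Gamma T$.

The loads of the output are at most the final values of $x/T$ and $y/T$. By the arithmetic--geometric mean inequality, its cost is at most the final potential divided by $2T$.
\end{proof}

Suppose now that $UV$ is balanced, has known loads, and has cost at most $\Gamma$. Suppose also that every admissible pair has a $(\Gamma,\Lambda)$-majorant as in Lemma~\ref{lem:response}. Then Fact~\ref{fact:norm}(i) and the two lemmas give a factorization of cost at most
\begin{equation}\label{eq:boost}
e^{3\theta}\gp(M)+O(\theta\Gamma).
\end{equation}
If $\Gamma\le\kappa\gp(M)$, taking $\theta$ to be a small constant times $\eta/\kappa$ makes it $(1+\eta)$-optimal. It remains to construct majorants.

\subsection{Proof of Theorem~\ref{thm:sparse}.}
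Let $\Gamma_0$ be the left-hand side of the hypothesis. Rescale $U$ and $V$ so that its two factors both equal $\sqrt{\Gamma_0}$. Then $\norm{\rho(U)}_q,\norm{\chi(V)}_\infty\le\Gamma_0$. We may assume that the inner dimension $r$ is at most $s$.

By Cauchy--Schwarz, $uu^\top\preceq\norm u_1\diag(|u|)$ for every vector $u$. For admissible $(a,b)$, put
\[
H=\diag\Big(\sum_ia_i\norm{u_i}_1|u_i|+\sum_jb_j\norm{v_j}_1|v_j|\Big)+\frac{\Gamma_0}rI.
\]
Then $H\succeq P+Q$, and H\"older's inequality gives
\[
\tr H=\sum_ia_i\norm{u_i}_1^2+\sum_jb_j\norm{v_j}_1^2+\Gamma_0\le3\Gamma_0.
\]
So $H$ is a $(3\Gamma_0,3r)$-majorant. It is diagonal, and hence $\mathcal T=O(s+m+n)$. Lemmas~\ref{lem:response} and~\ref{lem:average} give the bound~\eqref{eq:boost} with $\Gamma=3\Gamma_0\le3\kappa\gp(M)$, which proves the theorem.\qed

\section{Factorizations for Arbitrary Weights}\label{sec:weights}

In this section we prove Theorem~\ref{thm:weights}. We first show that the upper bound of~\cite{HU25} has a converse, so that their factorization is a good enough starting point. The second half of the proof is a discrete form of the classical link between Hankel Schur multipliers and multipliers of the Hardy space $H^1$~\cite{Bennett77}.

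\begin{lem}\label{lem:compare}
For every $f$ and every integer $1\le h\le n$,
\[
\Gamma_f(n-h+1)\le(1+\ln n)\,h^{-1/p}\,\gp\big(M_f^{(n)}\big).
\]
\end{lem}
\begin{proof}
Let $n'=n-h+1$ and $M_f^{(n)}=LR$. For each $0\le t<h$, rows $t+1,\dots,t+n'$ of $L$ and the same columns of $R$ factor $M_f^{(n')}$. Concatenate these $h$ factorizations and divide both factors by $\sqrt h$. The row loads of the result are $h^{-1}\sum_{t<h}\rho_{i+t}(L)\le h^{-1/q}\norm{\rho(L)}_q$, and its column loads are at most $\norm{\chi(R)}_\infty$. Therefore
\[
\gamma_2\big(M_f^{(n')}\big)\le h^{-1/p}\gp\big(M_f^{(n)}\big).
\]

It remains to show that $\Gamma_f(n)\le(1+\ln n)\gamma_2(M_f^{(n)})$ for every $n\ge1$. Take any factorization $LR$. For $0\le i,j<n$, let $x_i$ be row $n-i$ of $L$ and let $y_j$ be column $j+1$ of $R$. Then $\ip{x_i}{y_j}$ equals $f(n-1-i-j)$ if $i+j<n$, and is zero otherwise.

Let $g_k=\binom{2k}k4^{-k}$ be the coefficients of $(1-z)^{-1/2}$. They satisfy $\sum_{i+j=k}g_ig_j=1$ and $g_k^2\le1/(k+1)$. With $X(z)=\sum_{i<n}g_iz^ix_i$ and $Y(z)=\sum_{j<n}g_jz^jy_j$, we get
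\[
X(z)^\top Y(z)=\sum_{k<n}f(n-1-k)z^k=z^{n-1}m_f(1/z).
\]
Average the absolute value over the $2n$-th roots of unity. Cauchy--Schwarz and Parseval's identity give
\[
\Gamma_f(n)\le\Big(\sum_ig_i^2\norm{x_i}_2^2\Big)^{1/2}\Big(\sum_jg_j^2\norm{y_j}_2^2\Big)^{1/2}\le(1+\ln n)\max_i\norm{x_i}_2\max_j\norm{y_j}_2.\qedhere
\]
\end{proof}

By~\eqref{eq:group}, a multiple of $|C|$ dominates $P+Q$. Its trace is small if the weights are spread out. The three parts of the theorem deal with concentrated weights in three different ways.

\subsection{Proof of Theorem~\ref{thm:weights}(a).}
Here we treat the few large weights exactly. Write $\gamma=\gp(M_f^{(n)})$.

\smallskip\noindent\textbf{The crude factorization.}
When $p<\infty$, the last few rows may be much more expensive than the others, so we split the rows dyadically. Let $K=\lfloor\log_2n\rfloor+1$. Put $n_k=n-2^k+1$ for $0\le k<K$, and $n_K=0$. The sets $I_k=\{n_{k+1}+1,\dots,n_k\}$ partition the rows, and $|I_k|\le2^k$. A row with index in $I_k$ is a row of $M_f^{(n_k)}$ followed by zeros.

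Let $\Gamma_k=\Gamma_f(n_k)$. If $\Gamma_k=0$, the rows in $I_k$ vanish; we set the corresponding rows of $U$ to zero and ignore this $k$ below. Otherwise, let $C_k$ be the circulant of Section~\ref{sec:group} for length $n_k$, and put $E_k=|C_k|/\tr|C_k|$. Let $\widehat u_{k,i}$ and $\widehat v_{k,j}$ be the rows and columns of the two factors in~\eqref{eq:group}, normalized to unit length, and set $\widehat v_{k,j}=0$ for $j>n_k$. Then
\begin{equation}\label{eq:frames}
\sum_i\widehat u_{k,i}\widehat u_{k,i}^\top\preceq2nE_k,\qquad\sum_j\widehat v_{k,j}\widehat v_{k,j}^\top\preceq2nE_k.
\end{equation}

We work in $\bigoplus_k\real^{2n_k}$, which has dimension $r\le2nK$. For $i\in I_k$, let $u_i$ equal $\Gamma_k\widehat u_{k,i}$ in summand $k$ and zero elsewhere. Let $v_j=(\widehat v_{k,j})_k$. These are the rows and columns of a factorization $UV=M_f^{(n)}$ with circuits of size $\Ot(n)$.

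Lemma~\ref{lem:compare} with $h=2^k$ gives $|I_k|^{1/p}\Gamma_k\le(1+\ln n)\gamma$. Also $\norm{v_j}_2^2\le K$. Hence
\[
\Gamma':=\cost(U,V)\le K(1+\ln n)\gamma.
\]
Balance this factorization. Afterwards $v_j=c(\widehat v_{k,j})_k$ for a scalar $c$ with $c^2\le\Gamma'$.

\smallskip\noindent\textbf{The majorant.}
Given admissible $(a,b)$, put
\[
D=\Gamma'\Big(\bigoplus_kE_k+\frac1rI\Big),\qquad H=P+Q+D.
\]
Since $\tr P,\tr Q\le\Gamma'$, this is a $((K+3)\Gamma',(K+3)r)$-majorant. It has a circuit of size $\Ot(n)$. We must invert $H+tI$.

Call row $i$ \emph{heavy} if $a_i\norm{u_i}_2^2>\Gamma'/\sqrt n$, and call column $j$ heavy if $b_j>1/\sqrt n$. There are at most $2\sqrt n$ heavy indices. Let $W$ be the matrix whose columns are the heavy vectors $\sqrt{a_i}\,u_i$ and $\sqrt{b_j}\,v_j$.

By~\eqref{eq:frames}, the other rows contribute at most $2\sqrt n\,D$ to $P$. Since $v_jv_j^\top\preceq K\Gamma'\bigoplus_k\widehat v_{k,j}\widehat v_{k,j}^\top$, the other columns contribute at most $2K\sqrt n\,D$ to $Q$. With $D_t=D+tI$ and $F_t=D_t+WW^\top$, it follows that
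\begin{equation}\label{eq:precondition}
F_t\preceq H+tI\preceq(1+4K\sqrt n)F_t.
\end{equation}
The Woodbury identity gives
\[
F_t^{-1}=D_t^{-1}-D_t^{-1}W\big(I+W^\top D_t^{-1}W\big)^{-1}W^\top D_t^{-1}.
\]

The diagonal blocks $D_{t,k}$ of $D_t$ are circulants. Each entry of $W^\top D_t^{-1}W$ is a known linear combination of at most $K$ entries of the circulants $|C_k|D_{t,k}^{-1}$ and $C_kD_{t,k}^{-1}$. We tabulate these by the fast Fourier transform and then form $I+W^\top D_t^{-1}W$ in time $\Ot(n)$. This positive definite matrix has dimension at most $2\sqrt n$. The exponent of matrix inversion is below $5/2$~\cite{BH74,CW90}, so we can invert it in time $O(n^{5/4})$.

The inverse has $O(n)$ entries, and $W$ is applied through the circuits for $U^\top$ and $V$. Thus $F_t^{-1}$ has a circuit of size $\Ot(n)$. By~\eqref{eq:precondition} and Fact~\ref{fact:cheb}, $\Ot(n^{1/4})$ iterations produce $Z_t$. So $\mathcal T=\Ot(n^{5/4})$, and part (a) follows from~\eqref{eq:boost} with $\kappa=O(\log^3n)$.\qed

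\subsection{Proof of Theorem~\ref{thm:weights}(b).}
We show that a decaying weight function is close, in factorization norm, to an average of a few sliding windows. Normalize $f(0)=1$. By Fact~\ref{fact:norm}(ii), $\gamma:=\gp(M_f^{(n)})\ge n^{1/p}$. For an integer $J$, put
\[
g(k)=\frac{\lfloor Jf(k)\rfloor}J=\frac1J\sum_{\ell=1}^J\mathbf 1[f(k)\ge\ell/J],\qquad\phi=f-g.
\]

\begin{lem}\label{lem:remainder}
$\Gamma_\phi(n)\le(2+\log_2n)\sqrt{2/J}$.
\end{lem}
\begin{proof}
We use the argument behind Zygmund's theorem on absolutely convergent Fourier series. View $\phi$ as a function on $\mathbb Z_{2n}$ that vanishes on $n,\dots,2n-1$. Its values lie in $[0,1/J]$. Its total variation around the cycle is at most $4$, since $f$ and $g$ each contribute $2$. For every positive integer $h$, therefore,
\[
\norm{\phi-\phi(\cdot-h)}_2^2\le\frac1J\norm{\phi-\phi(\cdot-h)}_1\le\frac{4h}J.
\]

Index the frequencies by $-n<\ell\le n$. For each power of two $h\le n$, let $B_h=\{\ell:n/(2h)<|\ell|\le n/h\}$. These sets cover all $\ell\ne0$, and $|B_h|\le2n/h$. On $B_h$ we have $|1-\omega^{h\ell}|^2\ge2$. Parseval's identity, followed by Cauchy--Schwarz, gives
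\[
\frac1{2n}\sum_{\ell\in B_h}|m_\phi(\omega^\ell)|^2\le\frac{2h}J,\qquad\frac1{2n}\sum_{\ell\in B_h}|m_\phi(\omega^\ell)|\le\sqrt{\frac2J}.
\]
There are at most $1+\log_2n$ sets $B_h$, and the frequency $0$ contributes at most $1/(2J)$.
\end{proof}

Choose $J=O(\eta^{-2}\log^2n)$ so that $\Gamma_\phi(n)\le\eta$. The factorization~\eqref{eq:group} of $M_\phi^{(n)}$ then costs at most $\eta n^{1/p}\le\eta\gamma$. By Fact~\ref{fact:norm}(iii), $\gp(M_g^{(n)})\le(1+\eta)\gamma$.

Each row of $M_g^{(n)}$ is an average of $J$ indicators of intervals, and each interval is a disjoint union of $O(\log n)$ dyadic intervals. So $M_g^{(n)}=UV$, where $V$ is the incidence matrix of the dyadic intervals. The rows of $U$ and the columns of $V$ have $\ell_1$-norm $O(\log n)$, and there are $O(Jn\log n)$ non-zero entries. Since $g(0)=1$, we have $\gp(M_g^{(n)})\ge n^{1/p}$. Theorem~\ref{thm:sparse} thus applies with $\kappa=O(\log^2n)$ and runs in time $\Ot(n)$.

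Balance its output up to a factor $1+\eta$, using Fact~\ref{fact:sketch}, and concatenate it with the balanced factorization of $M_\phi^{(n)}$. The result factors $M_f^{(n)}$ at cost $(1+O(\eta))\gamma$. Dividing $\eta$ by a constant proves part (b).\qed

\subsection{Proof of Theorem~\ref{thm:weights}(c).}
A slightly longer stream leaves room to spread out the weights by averaging them over shifts. Let $h=\lceil\eta n/2\rceil$, $n'=n+h-1$, and $\gamma^+=\gp(M_f^{(\lfloor(1+\eta)n\rfloor)})$. Since $n+2h-2\le(1+\eta)n$, Lemma~\ref{lem:compare} at length $n+2h-2$ gives
\[
\Gamma_0:=n^{1/p}\Gamma_f(n')\le(1+\ln(2n))\sqrt{2/\eta}\;\gamma^+.
\]
Take the factorization~\eqref{eq:group} of $M_f^{(n')}$. Multiply $U$ by $n^{-1/(2p)}$ and $V$ by $n^{1/(2p)}$. Every row load is now $n^{-1/q}\Gamma_0$, and every column load is $\Gamma_0$.

We implement \textsc{Respond} for $M_f^{(n)}$. Given admissible $a,b\in\real^n$, place them at positions $t+1,\dots,t+n$ of $\real^{n'}$ and average over $0\le t<h$. By convexity, the resulting weights $\bar a,\bar b$ are admissible for $M_f^{(n')}$. They satisfy $\bar a_i\le\norm a_1/h\le n^{1/q}/h$ and $\bar b_j\le1/h$. By~\eqref{eq:group}, the matrices~\eqref{eq:PQ} for $(\bar a,\bar b)$ satisfy $P,Q\preceq(n^{1/p}/h)|C|$. Hence
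\[
H=\frac{2n^{1/p}}h\big(|C|+\Gamma_f(n')I\big)
\]
is a $(\Gamma,4n')$-majorant, where $\Gamma=8n'\Gamma_0/h\le32\Gamma_0/\eta$. It is a circulant, so $\mathcal T=O(n\log n)$. Lemma~\ref{lem:response} gives $L'R'=M_f^{(n')}$ with
\[
\ip{\bar a}{\rho(L')}+\ip{\bar b}{\chi(R')}\le2\gamma^++O(\theta\Gamma).
\]

For each $t$, rows $t+1,\dots,t+n$ of $L'$ and the same columns of $R'$ factor $M_f^{(n)}$. The left-hand side above is the average payment of these $h$ factorizations against $(a,b)$. Estimate the loads of $L'$ and $R'$ by Fact~\ref{fact:sketch}, compute all $h$ estimated payments with two convolutions, and return the factorization with the smallest one. Its payment is at most $e^\theta$ times the average.

By~\eqref{eq:width}, Lemma~\ref{lem:average} applies with $\rho^0=n^{-1/q}\Gamma_0\mathbf 1$ and $\chi^0=\Gamma_0\mathbf 1$. A union bound covers the additional estimates. The final cost is at most $e^{4\theta}\gamma^++O(\theta\Gamma)$. Since $\Gamma=O(\eta^{-3/2}\log n)\gamma^+$, it suffices to take $\theta$ to be a small constant times $\eta^{5/2}/\log n$.\qed

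\section{An Optimal Continual Release Algorithm in Small Space}\label{sec:state}

We now prove Theorem~\ref{thm:state}. The optimal noise covariance is a diagonally rescaled square root of a matrix of order $O(k)$. Rational approximation writes it as a short sum of matrices of order $O(k)$. This way of preserving rank structure is well known in numerical linear algebra~\cite{MR17}, and rational approximation of the square root was used for $\Mcount$ in~\cite{DMPST24}.

The difficulty is to find the rescaling. Averaging many responses, as in Algorithm~\ref{alg:boost}, would multiply the space by the number of rounds. We need a single pair of weights whose best response is good on every row and every column. We obtain it from an iteration that contracts relative entropy. Padmanabhan~\cite{Pad26} proved a contraction of this kind for Lewis weights. Our proof has the same pattern, with its key inequality supplied by geodesic convexity.

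\subsection{A Regularized Problem.}
Normalize $\norm M_{\mathrm F}=1$, so that $\gamma:=\gp(M)\ge1/n$. Let $\lambda=\theta/n^2$ and $\widehat M=(M\ \ \lambda I)$, with columns $m_1,\dots,m_{2n}$. Then $\gp(\widehat M)\le\gamma+\lambda\sqrt n\le(1+\theta)\gamma$. For $\Sigma\succ0$, define
\[
\rho_i(\Sigma)=\Sigma[i,i],\qquad\chi_j(\Sigma)=m_j^\top\Sigma^{-1}m_j.
\]
If $LL^\top=\Sigma$, these are the loads of the factorization $\widehat M=L\cdot L^\top\Sigma^{-1}\widehat M$. Conversely, if $LR=\widehat M$, then $\Sigma=LL^\top$ is positive definite. It satisfies $\chi(\Sigma)\le\chi(R)$, because $L^\top\Sigma^{-1}L$ is an orthogonal projection.

For a vector $z$ with mean coordinate $\bar z$, put $\mathsf Ez=z+\theta\bar z\mathbf 1$. The map $\mathsf E$ is symmetric, and $\norm{\mathsf Ez}_s\le(1+\theta)\norm z_s$. Take $s_1,s_2$ from~\eqref{eq:exponents} for the matrix $\widehat M$, and define
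\[
x(\Sigma)=\mathsf E\rho(\Sigma),\qquad y(\Sigma)=\mathsf E\chi(\Sigma),\qquad\mathcal J(\Sigma)=\norm{x(\Sigma)}_{s_1}\norm{y(\Sigma)}_{s_2}.
\]
The function $\mathcal J$ is scale invariant, and $\mathcal J(\Sigma)\ge(\lambda/n)^2\tr(\Sigma)\tr(\Sigma^{-1})$. It therefore has a minimizer $\Sigma^*\succ0$. Write $x^*=x(\Sigma^*)$ and $y^*=y(\Sigma^*)$, and scale $\Sigma^*$ so that $\norm{x^*}_{s_1}=\norm{y^*}_{s_2}$. The preceding remarks give
\begin{equation}\label{eq:Jstar}
\norm{\rho(\Sigma^*)}_q\norm{\chi(\Sigma^*)}_\infty\le\mathcal J(\Sigma^*)\le e^{6\theta}\gamma^2.
\end{equation}

For positive probability vectors $\mu\in\real^n$ and $\nu\in\real^{2n}$, set
\begin{equation}\label{eq:weights}
\alpha=\mu^{1-1/s_1},\quad\beta=\nu^{1-1/s_2},\quad a=\mathsf E\alpha,\quad b=\mathsf E\beta,\quad\Sigma(\mu,\nu)=\GM\big(D_a,\widehat MD_b\widehat M^\top\big).
\end{equation}
The vectors $\alpha$ and $\beta$ have norm $1$ in the duals of $\ell_{s_1}$ and $\ell_{s_2}$. Since $\mu\le\alpha\le\mathbf 1$ and $\nu\le\beta\le\mathbf 1$, we always have
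\begin{equation}\label{eq:floor}
\theta/(2n)\le a_i,\,b_j\le2.
\end{equation}

Let $\mu^*=(x^*/\norm{x^*}_{s_1})^{s_1}$ and $\nu^*=(y^*/\norm{y^*}_{s_2})^{s_2}$, and define $\alpha^*,\beta^*,a^*,b^*$ from them by~\eqref{eq:weights}. Then $\alpha^*$ and $\beta^*$ are the gradients of the two norms at $x^*$ and $y^*$. Setting the derivative of $\ln\mathcal J$ at $\Sigma^*$ to zero gives
\[
D_{a^*}=(\Sigma^*)^{-1}\widehat MD_{b^*}\widehat M^\top(\Sigma^*)^{-1}.
\]
By Fact~\ref{fact:mean}(i), $\Sigma^*=\Sigma(\mu^*,\nu^*)$. Algorithm~\ref{alg:fixed} approximates $(\mu^*,\nu^*)$.

\begin{algorithm}[t]
\caption{\textsc{Optimal-Covariance}}\label{alg:fixed}
\begin{algorithmic}[1]
\State Set $\tau=\theta^4/(16n^2)$, $\xi=\tau^2/(16s_2)$, and $T=\lceil s_2\ln(4\tau^{-2}\ln(2n^2))\rceil$.
\State Let $\mu$ and $\nu$ be uniform.
\For{$t=1,\dots,T$}
\State For $\Sigma=\Sigma(\mu,\nu)$, compute $\widehat x\approx_\xi x(\Sigma)$ and $\widehat y\approx_\xi y(\Sigma)$.
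\State With $\alpha,\beta$ as in~\eqref{eq:weights}, update $\mu_i\gets\alpha_i\widehat x_i/\ip\alpha{\widehat x}$ and $\nu_j\gets\beta_j\widehat y_j/\ip\beta{\widehat y}$.
\EndFor
\State \textbf{Return} $(\mu,\nu)$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence of the Iteration.}

\begin{lem}\label{lem:support}
For every $\Sigma\succ0$,
\[
\sum_i\mu_i^*\ln\frac{x_i(\Sigma)}{x_i^*}+\sum_j\nu_j^*\ln\frac{y_j(\Sigma)}{y_j^*}\ge0.
\]
\end{lem}
\begin{proof}
Write $\Sigma^*=BB^\top$ and $\Sigma=Be^DB^\top$ with $D$ diagonal, and put $\Sigma_u=Be^{uD}B^\top$ for $u\in\real$. Every $x_i(\Sigma_u)$ and $y_j(\Sigma_u)$ is a non-negative combination of exponentials in $u$, and so is log-convex. Thus the left-hand side, evaluated at $\Sigma_u$, is a convex function $\Psi(u)$ with $\Psi(0)=0$.

By the definition of $\mu^*$ and $\nu^*$, the derivative $\Psi'(0)$ equals the derivative of $\ln\mathcal J(\Sigma_u)$ at $u=0$. This is zero because $\Sigma^*$ is a minimizer. Hence $\Psi(1)\ge0$.
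\end{proof}

\begin{lem}\label{lem:contract}
Let $\mathcal K=\KL(\mu^*\|\mu)+\KL(\nu^*\|\nu)$, and let $\mathcal K^+$ be its value after one step of Algorithm~\ref{alg:fixed}. Then $\mathcal K^+\le(1-1/s_2)\mathcal K+4\xi$.
\end{lem}
\begin{proof}
Write $x=x(\Sigma)$ and $y=y(\Sigma)$ for $\Sigma=\Sigma(\mu,\nu)$. The new weights satisfy $\mu_i^+\ge e^{-2\xi}\alpha_ix_i/\ip\alpha x$, while $\mu_i^*=\alpha_i^*x_i^*/\norm{x^*}_{s_1}$. Therefore
\[
\ln\frac{\mu_i^*}{\mu_i^+}\le\Big(1-\frac1{s_1}\Big)\ln\frac{\mu_i^*}{\mu_i}-\ln\frac{x_i}{x_i^*}+\ln\frac{\ip\alpha x}{\norm{x^*}_{s_1}}+2\xi.
\]
Average this over $\mu^*$, and add the corresponding inequality for $\nu$. Using $s_1\le s_2$ and Lemma~\ref{lem:support}, we obtain
\[
\mathcal K^+\le\Big(1-\frac1{s_2}\Big)\mathcal K+\ln\frac{\ip\alpha x\ip\beta y}{\mathcal J(\Sigma^*)}+4\xi.
\]
Since $\mathsf E$ is symmetric, $\ip\alpha x=\tr(D_a\Sigma)$ and $\ip\beta y=\tr(\widehat MD_b\widehat M^\top\Sigma^{-1})$. By Fact~\ref{fact:mean}(iii), $\Sigma$ minimizes the product of these traces. Hence
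\[
\ip\alpha x\ip\beta y\le\ip\alpha{x^*}\ip\beta{y^*}\le\mathcal J(\Sigma^*),
\]
where the last step is H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:converge}
Algorithm~\ref{alg:fixed} makes $O(\theta^{-1}\log^2(n/\theta))$ steps, and its output satisfies $\Sigma(\mu,\nu)\approx_{2\theta}\Sigma^*$.
\end{lem}
\begin{proof}
Initially $\mathcal K\le\ln(2n^2)$. By Lemma~\ref{lem:contract}, at the end
\[
\mathcal K\le e^{-T/s_2}\ln(2n^2)+4s_2\xi\le\tau^2/2.
\]
Pinsker's inequality gives $\norm{\mu-\mu^*}_1,\norm{\nu-\nu^*}_1\le\tau$.

For $c\in[1/2,1]$ and $u,v\in[0,1]$, we have $|u^c-v^c|\le|u-v|^{1/2}$. Since $s_2\ge2$, this gives $|\beta_j-\beta_j^*|\le\theta^2/(4n)$. By~\eqref{eq:floor}, it follows that $|b_j-b_j^*|\le\theta^2/(2n)\le\theta b_j^*$.

If $s_1\ge2$, the same argument gives $|a_i-a_i^*|\le\theta a_i^*$. If $s_1<2$, the definition of $\mathsf E$ gives $x_i^*\ge\theta\norm{x^*}_1/(2n)$, and so $\mu_i^*\ge(\theta/(2n))^2$. Then $|\mu_i/\mu_i^*-1|\le\theta^2/4$, and again $|a_i-a_i^*|\le\theta a_i^*$.

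Thus $a\approx_{2\theta}a^*$ and $b\approx_{2\theta}b^*$. The claim follows from Fact~\ref{fact:mean}(ii).
\end{proof}

Nothing so far has used the structure of $M$.

\subsection{Proof of Theorem~\ref{thm:state}.}
Let $M$ have order $k$. By Fact~\ref{fact:order}, we can compute $\norm M_{\mathrm F}^2=\tr(MM^\top)$, and hence normalize $M$, in time $O(nk^3)$. Split $b=(b',b'')$ into halves. Then $\Sigma(\mu,\nu)=D_a^{-1/2}G^{1/2}D_a^{-1/2}$, where
\[
G=D_a^{1/2}\big(MD_{b'}M^\top+\lambda^2D_{b''}\big)D_a^{1/2}.
\]
The matrix $G$ has order $O(k)$. By~\eqref{eq:floor}, its spectrum lies in $[(\theta\lambda/(2n))^2,8]$, and the ratio of these endpoints is polynomial in $n/\theta$.

\smallskip\noindent\textbf{Running the iteration.}
Lemma~\ref{lem:rational} at accuracy $\xi$ gives $O(\log^2(n/\theta))$ terms with
\[
G^{1/2}\approx_\xi\sum_\ell w_\ell G(G+t_\ell^2I)^{-1},\qquad G^{-1/2}\approx_\xi\sum_\ell w_\ell(G+t_\ell^2I)^{-1}.
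\]
The loads of $\Sigma=\Sigma(\mu,\nu)$ are the diagonal entries of $\Sigma$, $M^\top\Sigma^{-1}M$, and $\lambda^2\Sigma^{-1}$. After substituting the two sums, each term involves a constant number of the operations in Fact~\ref{fact:order}. We thus obtain all loads to accuracy $\xi$ in time $O(nk^3\log^2(n/\theta))$. By Lemma~\ref{lem:converge}, the whole iteration takes time $O(nk^3\theta^{-1}\log^4(n/\theta))$.

\smallskip\noindent\textbf{Getting lower-triangular factors.}
For the final weights, apply Lemma~\ref{lem:rational} at the coarser accuracy $\theta$. This gives $N=O(\log(n/\theta)\log(1/\theta))$ matrices
\[
\Sigma_\ell=w_\ell D_a^{-1/2}G(G+t_\ell^2I)^{-1}D_a^{-1/2},\qquad\text{with}\quad\Sigma':=\sum_\ell\Sigma_\ell\approx_\theta\Sigma(\mu,\nu).
\]
Each $\Sigma_\ell$ is positive definite and has order $O(k)$. Let $L_\ell$ be its Cholesky factor, which also has order $O(k)$. Put $L=(L_1\ \cdots\ L_N)$ and $R=L^\top(\Sigma')^{-1}M$.

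Then $LR=M$, the row loads are $\rho(\Sigma')$, and the column loads are the first $n$ entries of $\chi(\Sigma')$. Compute $\widehat\chi\approx_\theta\chi(\Sigma(\mu,\nu))$ as above, and set $\psi^2=e^{2\theta}\norm{\widehat\chi}_\infty$. Then $\psi\ge\norm R_{1\to2}$. Lemma~\ref{lem:converge} and~\eqref{eq:Jstar} give $\norm{\rho(L)}_q\psi^2\le e^{O(\theta)}\gamma^2$. Taking $\theta$ to be a small constant times $\eta$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:privacy}.}
If $\psi\ge\norm R_{1\to2}$, then $Rx+\sigma_{\epsilon,\delta}\psi z$ is an instance of the Gaussian mechanism, and~\eqref{eq:mechanism} is a post-processing of it. The noise does not depend on the data, and $M$ is lower triangular. So the output at time $t$ uses only $x_1,\dots,x_t$.

For part (a), run Theorem~\ref{thm:weights} with $\eta/3$, and obtain $\psi$ within a factor $1+\eta/3$ from Fact~\ref{fact:sketch}. The event $\psi<\norm R_{1\to2}$ is independent of the data and has probability at most $\zeta$. This accounts for the additional $\zeta$ in the privacy guarantee. We sample $Lz$ in advance and compute $M_f^{(n)}x$ by online convolution, which takes $O(n\log^2n)$ time in total~\cite{FS74}.

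For part (b), $Lz=\sum_\ell L_\ell z_\ell$ for independent standard Gaussian vectors $z_\ell$. We run the recurrence for $M$ on the data, and the $N$ recurrences for the $L_\ell$ on fresh Gaussian samples.

Finally, Denisov et al.~\cite[Theorem 2.1]{DMRST22} show that, for an invertible lower-triangular $M$, a Gaussian matrix mechanism has the same privacy guarantee on adaptive streams as on non-adaptive ones. Our rectangular factors cause no difficulty. Replacing $L$ by the Cholesky factor $L_0$ of $LL^\top$, and $R$ by $L_0^{-1}M$, preserves the distribution of the noise and does not increase any column load.\qed

\section{Bounds for Special Matrices}

\noindent\textbf{Linear optimizers.}
Gradient descent with momentum and weight decay computes
\[
v_t=\beta_tv_{t-1}+x_t,\qquad w_t=\alpha_tw_{t-1}-\lambda_tv_t,\qquad v_0=w_0=0.
\]
The map from the gradients $x$ to the iterates $w$ has order $2$. Theorems~\ref{thm:state} and~\ref{thm:privacy} give the following.

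\begin{cor}
For arbitrary public schedules $(\alpha_t,\beta_t,\lambda_t)$, a $(1+\eta)$-optimal matrix mechanism for the iterates can be computed deterministically in time $O(n\eta^{-1}\log^4(n/\eta))$. It runs with $O(\log(n/\eta)\log(1/\eta))$ buffers.
\end{cor}

\noindent\textbf{Polynomial decay.}
Let $f(t)=(t+1)^{-c}$ for a fixed $c>0$. As noted in~\cite{HU25}, an algorithm whose error vanishes as $\epsilon\to\infty$ needs linear space for such weights. A negligible bias removes this obstacle.

Beylkin and Monz\'on~\cite{BM10} give an explicit sum $g$ of $O(\log^2(n/\xi))$ exponentials with $|g(t)-f(t)|\le\xi f(t)$ for $0\le t<n$. Then $M_g^{(n)}$ has order $O(\log^2(n/\xi))$. The trivial factorization $(M_{g-f}^{(n)},I)$ costs at most $\xi n^{1/2+1/p}\le\xi\sqrt n\,\gp(M_f^{(n)})$. Taking $\xi=\eta/n^3$ and applying Theorem~\ref{thm:privacy}(b) to $g$ gives the following.

\begin{cor}
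For polynomial decay and streams in $[-1,1]^n$, there is an $(\epsilon,\delta)$-differentially private algorithm with $O(\log^3(n/\eta)\log(1/\eta))$ registers and a public coefficient table. Its noise has $\ell_p$-error at most $(1+\eta)\mathsf{OPT}$, and its bias is at most $\eta/n^2$ at every step.
\end{cor}

\noindent\textbf{Range queries.}
Let $M$ be the incidence matrix of $m$ axis-parallel boxes and $n$ points in $\real^d$. Discard the empty boxes, so that $\gp(M)\ge m^{1/p}$ by Fact~\ref{fact:norm}(ii). A range tree~\cite{BCKO08} writes every box as a disjoint union of $O(\log^dn)$ canonical sets, and every point lies in $O(\log^dn)$ such sets. Theorem~\ref{thm:sparse} therefore applies with $\kappa=O(\log^{2d}n)$.

\begin{cor}
For fixed $d$, a $(1+\eta)$-optimal matrix mechanism for any $m$ orthogonal range queries on any $n$ points in $\real^d$ can be computed and run in time $\Ot(m+n)$.
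\end{cor}

\section{Tightness of the Comparisons}

We first determine how far the group algebra factorization can be from optimal.

\begin{prop}\label{prop:gap}
The supremum of $\Gamma_f(n)/\gamma_2(M_f^{(n)})$ over all $f$ lies between $(\ln n)/(4\pi)$ and $1+\ln n$.
\end{prop}
\begin{proof}
The upper bound is Lemma~\ref{lem:compare} with $h=1$. For the lower bound, take $f(k)=k+1$. Then $M_f^{(n)}=\Mcount^2$, so $\gamma_2(M_f^{(n)})\le n$. We have $(1-z)m_f(z)=\sum_{k<n}z^k-nz^n$, which equals $-n$ at $z=\omega^{2\ell}$ for $1\le\ell<n$. Since $|1-\omega^{2\ell}|\le2\pi\ell/n$,
\[
\Gamma_f(n)\ge\frac1{2n}\sum_{\ell=1}^{n-1}\frac{n^2}{2\pi\ell}\ge\frac{n\ln n}{4\pi}.\qedhere
\]
\end{proof}

Next we show that the longer stream in Theorem~\ref{thm:weights}(c) rarely matters. The \emph{upper logarithmic density} of a set $B$ of integers is $\limsup_{X\to\infty}(\ln X)^{-1}\sum_{n\in B,\,n\le X}1/n$.

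\begin{prop}\label{prop:most}
Suppose that $f(0)\ne0$ and $|f(k)|=O(k^c)$ for a constant $c\ge0$. Then a $(1+\eta)$-optimal factorization of $M_f^{(n)}$ can be computed in time $\Ot(n)$ for all $n$ outside a set of upper logarithmic density $O((c+1)\eta)$.
\end{prop}
\begin{proof}
The function $\varphi(n)=\ln\gp(M_f^{(n)})$ is non-decreasing. The trivial factorization shows that $\varphi(n)\le(c+1)\ln n+O(1)$. Let $\eta'=\eta^2/4$. For each integer $m$, the sum of $1/n$ over all $n$ with $n<m\le(1+\eta')n$ is at most $\eta'$. Writing differences of $\varphi$ as sums of increments, we get
\[
\sum_{n\le X}\frac{\varphi(\lfloor(1+\eta')n\rfloor)-\varphi(n)}n\le\eta'\big(\varphi(2X)-\varphi(1)\big).
\]
So the numerator exceeds $\eta/4$ only on a set of upper logarithmic density $O((c+1)\eta)$. For all other $n$, Theorem~\ref{thm:weights}(c) with parameter $\eta'$ returns a factorization within a factor $(1+\eta')e^{\eta/4}\le1+\eta$ of optimal.
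\end{proof}

\section{Conclusion and Open Problems}

We showed that, for every weight function and every linear optimizer, the optimal matrix mechanism can be approached without forming a dense matrix. For linear optimizers, it can also be run with a logarithmic overhead in the number of buffers.

We did not obtain near-linear time for every weight function at its exact stream length. The only obstacle in our proof is the linear system in~\eqref{eq:precondition}, so a faster solver for it would improve Theorem~\ref{thm:weights}(a) directly. It is also open whether the running times can be made polylogarithmic in $1/\eta$, and whether the algorithms can be made numerically stable at the same cost. Finally, production systems let each user contribute to many steps. It would be valuable to have comparable guarantees for the resulting notions of sensitivity.

\appendix

\section{An Auxiliary Lemma}

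\begin{proof}[Proof of Lemma~\ref{lem:rational}]
Put $h=1/\ln(20/\xi)$. For $\ell\in\mathbb Z$, let $t_\ell=e^{\ell h}$ and $w_\ell=2ht_\ell/\pi$. With $v=\frac12\ln x$,
\[
\frac{w_\ell\,x}{x+t_\ell^2}=\sqrt x\cdot\frac h\pi\sech(\ell h-v).
\]
The Fourier transform of $\sech$ at frequency $y$ is $\pi\sech(\pi y/2)$. Poisson summation therefore gives
\[
\frac h\pi\sum_{\ell\in\mathbb Z}\sech(\ell h-v)=1+2\sum_{j\ge1}\sech(\pi^2j/h)\cos(2\pi jv/h).
\]
Since $\sech u\le2e^{-|u|}$, this differs from $1$ by at most $\xi/4$.

Keep only those $\ell$ with $\frac12\ln x_0-1/h\le\ell h\le\frac12\ln x_1+1/h$. For $x\in[x_0,x_1]$, the omitted terms contribute at most
\[
\frac{4h\,e^{-1/h}}{\pi(1-e^{-h})}\le\xi/4.
\]
The relative error is thus at most $\xi/2$. The number of terms kept is $O(h^{-1}\ln(x_1/x_0)+h^{-2})$, as claimed.
\end{proof}

\end{document}
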